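# Singularities of discrete conditional independence models

Claude

*Autonomous unpublished manuscript*

Conditional independence models for categorical data need not be smooth. The known examples all constrain some log-linear interaction in two different margins, and a conjecture of Evans on marginal log-linear parameters would imply that singularities have no other source. This paper refutes the conjecture with four binary variables and shows that the absence of repeated interactions places no restriction on the singularities of a model. Up to a smooth factor, every singularity of a real algebraic set defined over the rationals occurs at a positive distribution in a binary conditional independence model in which no interaction is constrained twice. Moreover, deciding whether such a model has a singularity is at least as hard as deciding whether a system of polynomial equations has a real solution.

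## 1. Introduction

A list of conditional independence statements about discrete random variables defines a set of positive joint distributions. If this set is a smooth manifold, then likelihood ratio statistics have their usual $\chi^2$-limits. At a singularity they need not [7]. Drton [6] proved that chain graph models of multivariate regression type are always smooth, and found singular models in two other classes of chain graph models. Behind these results lies the general problem of telling which lists of statements define smooth models.

The main tool for this problem has been the marginal log-linear parameters of Bergsma and Rudas [2]. A conditional independence statement sets certain interactions to zero in one margin of the contingency table. The model is smooth if these parameters belong to a smooth parametrization of the whole table, and this gives the sufficient conditions in [10, 13, 14]. A collection of parameters is called complete if it contains each interaction in exactly one margin. Completeness is necessary for a smooth parametrization, and it is sufficient if the margins are also ordered hierarchically [2]. Forcina [9] and Evans [8] went beyond the hierarchical case, treating for instance the loop

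$$1\perp\!\!\!\perp 2\mid 3,\qquad 1\perp\!\!\!\perp 3\mid 4,\qquad 1\perp\!\!\!\perp 4\mid 2. \tag{1.1}$$

Evans conjectured that completeness alone is sufficient; see [8], Section 6.

The conjecture would make a model smooth whenever no interaction is constrained by two of its statements. This agrees with the known examples, as noted in [5]. For instance, the singular model $2\perp\!\!\!\perp 4\mid\{1,3\}$, $1\perp\!\!\!\perp\{2,4\}$ from [6] constrains the interaction $\{1,2,4\}$ twice.

We disprove the conjecture in Section 3. In Section 4 we construct a non-smooth conditional independence model without repeated interactions. Our main result, Theorem 11 in Section 5, states that such models exhibit every singularity that can be defined by polynomials with rational coefficients. This is a universality theorem in the sense of Mnëv [12] and Vakil [15]. In Section 6 we prove that detecting non-smoothness is hard for the existential theory of the reals, again without repeated interactions (Theorem 12). Unless $\mathrm P=\mathrm{NP}$, the smooth models therefore have no characterization that can be checked in polynomial time. Section 7 discusses consequences and open problems.

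The closest earlier universality result is due to Boege [3], who encoded plane incidence geometry in Gaussian conditional independence and deduced hardness of the Gaussian implication problem. Section 5.2 adapts this encoding to binary variables. Hardness of the implication problem for binary variables is proved in [11]. Neither paper concerns smoothness.

## 2. Models and their interactions

### 2.1. Conditional independence models

Let $(X_v\mid v\in V)$ be a finite family of random variables. Unless stated otherwise, they take values in $\{-1,1\}$, and we do not distinguish between a variable and its index. For $A\subseteq V$, let $\mathcal I_A=\{-1,1\}^A$ and $x^A=\prod_{v\in A}x_v$. Every function $g$ on $\mathcal I_V$ is a unique linear combination of the monomials $x^A$. We write $\partial_vg$ for the coefficient of $x_v$ in $g$, which is a function of the remaining coordinates.

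Let $\Delta_V^o$ be the set of positive probability vectors on $\mathcal I_V$, and let $p_A$ denote the $A$-margin of $p$. For a list $\mathcal S$ of statements $A\perp\!\!\!\perp B\mid C$, the model $\mathbf P(\mathcal S)$ consists of all $p\in\Delta^o_V$ that obey every statement in $\mathcal S$. It is *smooth at* $p$ if it is an embedded $C^1$-manifold near $p$, and *smooth* if this holds at all its points. The models that we prove to be smooth are in fact real-analytic manifolds.

For subsets $M,M'$ of Euclidean spaces, write $(M,p)\cong(M',p')$ if there are real-analytic maps between ambient neighborhoods of $p$ and $p'$ that exchange these points and restrict to mutually inverse bijections between neighborhoods in $M$ and $M'$. We write

$$(M',p')\succeq(M,p)$$

if $(M',p')\cong(M\times\mathbb R^k,(p,0))$ for some $k\ge0$. This relation is transitive.

### 2.2. Marginal log-linear parameters

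For $\varnothing\ne L\subseteq M\subseteq V$, the parameter for the interaction $L$ in the margin $M$ is

$$\lambda_L^M(p)=2^{-|M|}\sum_{x_M}x^L\log p_M(x_M).$$

Its gradient with respect to $p$ is the function

$$x\mapsto 2^{-|M|}\,x^L/p_M(x_M). \tag{2.1}$$

A collection of these parameters is *complete* if each non-empty $L\subseteq V$ occurs exactly once. Evans' conjecture asserts that every complete collection maps $\Delta_V^o$ diffeomorphically onto an open set.

The *interactions of the statement* $A\perp\!\!\!\perp B\mid C$ are the subsets of $M=A\cup B\cup C$ that meet both $A$ and $B$. The statement holds if and only if $\lambda_L^M=0$ for all these sets $L$; see [14], Lemma 1.

**Definition 1.** A list $\mathcal S$ is *repetition-free* if no set is an interaction of two of its statements.

A repetition-free model is obtained by setting part of a complete collection to zero, since the unused interactions can be assigned to the margin $V$. The conjecture would thus imply its smoothness. At the uniform distribution the gradients (2.1) are multiples of distinct monomials, so the model is always smooth at that point.

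## 3. A non-smooth complete parametrization

**Theorem 2.** *Let $V=\{1,2,3,4\}$. Consider the complete collection that consists of $\lambda_L^L$ for $|L|=3$ and $\lambda_L^V$ for all other $L$. The resulting map on $\Delta_V^o$ is not injective. Its Jacobian is singular at the distribution that gives a cell with $k=0,1,2,3,4$ positive coordinates the probability*

$$\tfrac1{192},\quad \tfrac5{192},\quad \tfrac{25}{192},\quad \tfrac5{192},\quad \tfrac1{192},$$

*respectively.*

**Proof.** Let $h=x_1+x_2+x_3$ and

$$f=\sum_{|L|=3}x^L=x_1x_2x_3(1+hx_4).$$

For $c>1$ and $t\in\mathbb R$, let $p^{c,t}(x)$ be proportional to $c^{\min(k,4-k)}e^{tf(x)}$, where $k$ counts the positive coordinates of $x$. The parameters $\lambda_L^V$ with $|L|\neq3$ do not depend on $t$. By symmetry, the other four parameters have a common value $\ell_c(t)$.

The distribution $p^{c,0}$ is invariant under $x\mapsto-x$. Hence $\ell_c(0)=0$, and $f$ has mean zero under $p^{c,0}$. Under this distribution we also have

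$$\mathbb E[X_4\mid x_1,x_2,x_3]=-\frac{c-1}{c+1}\operatorname{sign}(h).$$

It follows that

$$\frac{d}{dt}\log p^{c,t}_{\{1,2,3\}}\Big|_{t=0}=\mathbb E[f\mid x_1,x_2,x_3]=x_1x_2x_3\Big(1-\frac{c-1}{c+1}|h|\Big).$$

The average of $|h|$ over $\{-1,1\}^3$ is $3/2$, and so

$$\ell_c'(0)=\frac{5-c}{2(c+1)}.$$

Taking $c=5$ proves the claim about the Jacobian.

As $t\to\infty$, the logarithm of $p^{c,t}_{\{1,2,3\}}$ equals $t(x_1x_2x_3+|h|)+O(1)$, up to a term that does not depend on $x$. Since $|h|$ is even, $\ell_c(t)=t+O(1)$. For $c>5$, the function $\ell_c$ is negative for small $t>0$ and therefore has a zero $t_0>0$. The distinct distributions $p^{c,0}$ and $p^{c,t_0}$ have the same parameters. □

**Remark 3.** Complete collections with two margins are smooth [9], but three margins already permit a counterexample. Take six variables with values $(x,y)\in\{-1,1\}^3\times\{-1,1\}^3$. Compute the main effects of each triple in the margin of that triple, and all other interactions in the full table.

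Consider tables that are invariant under exchanging $x$ with $y$ and under permuting their coordinates simultaneously. Let $\pi$ be the common margin of the triples, let $g=h/\pi$ with $h$ as above, and put

$$\Phi(p)=\sum_{x,y}p(x,y)\{g(x)-g(y)\}\{h(x)-h(y)\}.$$

This is positive at the uniform table. Now place mass $1/4$ on each of the two constant cells, and mass $1/24$ on each of the twelve cells in which one triple is constant and the other differs from it in one coordinate. This table has positive margins and $\Phi=-16$. Hence $\Phi(p)=0$ for a positive mixture $p$ of the two tables. By symmetry, $p(x,y)\{g(x)-g(y)\}$ is then orthogonal to all monomials of degree at most one, so it is a combination of monomials of higher degree. Division by $p$ gives a linear dependence among the gradients (2.1).

This contradicts the corollary on three margins in Section 4 of the arXiv version of [8]. The argument there deduces a contraction property from a bound on the individual columns of a Jacobian. None of our proofs relies on [8].

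## 4. A non-smooth model without repeated interactions

A critical point of a parametrization need not give a singularity of any conditional independence model. We now construct such singularities, using lists that resemble (1.1).

### 4.1. Regression systems

**Definition 4.** A *regression system* on $V$ consists of a set of *responses* $v\in V$, each with a set of *regressors* $C_v\subseteq V\setminus\{v\}$, such that no two responses are regressors of each other.

For a non-empty set $Z$ of additional variables, the system defines the list

$$Z\perp\!\!\!\perp v\mid C_v\qquad\text{for all responses }v. \tag{4.1}$$

This list is repetition-free. Indeed, a common interaction of the statements for $v\ne w$ would contain both $v$ and $w$, which forces $v\in C_w$ and $w\in C_v$.

Let $\theta=(m_v)$ be a family of functions $m_v:\mathcal I_{C_v}\to(-1,1)$, one for each response. A *relation at* $\theta$ is a family of functions $\phi_v:\mathcal I_{C_v}\to\mathbb R$ such that

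$$\sum_v g_v=0,\qquad g_v=(x_v-m_v)\phi_v. \tag{4.2}$$

We call $g_v$ the *term* of $v$. Note that $\partial_vg_v=\phi_v$. Let $\mathcal R(\theta)$ be the vector space of relations, and let $\mathcal K(\theta)\subseteq\mathbb R^{\mathcal I_V}$ be the orthogonal complement of all functions of the form $(x_v-m_v)\phi_v$. Then

$$\dim\mathcal K(\theta)=d+\dim\mathcal R(\theta),\qquad d=2^{|V|}-\sum_v2^{|C_v|}. \tag{4.3}$$

For $p\in\Delta_V^o$, let $\theta(p)$ be the family of regression functions $\mathbb E_p[X_v\mid X_{C_v}]$. A positive table lies in $\mathcal K(\theta)$ exactly when its regression functions are given by $\theta$. We view a positive joint distribution of $Z$ and $V$ as a matrix with rows $q_z\in\mathbb R^{\mathcal I_V}$ and $V$-margin $p=\sum_zq_z$. It obeys (4.1) if and only if all rows lie in $\mathcal K(\theta(p))$.

**Lemma 5.** *Let $Z$ be a single variable, and let $\mathcal B\subseteq\Delta_V^o$ be a connected analytic submanifold that contains the uniform distribution. Let $\mathcal M$ be the set of positive distributions that obey (4.1) and have their $V$-margin in $\mathcal B$. If $\mathcal R(\theta(p))=0$ for all $p\in\mathcal B$, then $\mathcal M$ is an analytic manifold. Otherwise $\mathcal M$ is not smooth.*

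**Proof.** In the coordinates $p=q_1+q_{-1}$ and $q=q_1-q_{-1}$,

$$\mathcal M=\{(p,q)\mid p\in\mathcal B,\ q\in\mathcal K(\theta(p)),\ |q|<p\}.$$

Over the open set $\mathcal B'\subseteq\mathcal B$ on which $\mathcal R(\theta(p))=0$, this is an open subset of an analytic vector bundle of rank $d$. The first claim follows.

The uniform distribution lies in $\mathcal B'$, because the monomials $x_vx^L$ with $L\subseteq C_v$ are all distinct. Some maximal minor of the linear system (4.2) is thus a non-zero analytic function on $\mathcal B$, and $\mathcal B'$ is dense.

Suppose $p_0\in\mathcal B\setminus\mathcal B'$. The set $\mathcal M$ contains $\mathcal B\times\{0\}$ and a neighborhood of $(p_0,0)$ in $\{p_0\}\times\mathcal K(\theta(p_0))$. If $\mathcal M$ were a manifold near $(p_0,0)$, its dimension there would exceed $\dim\mathcal B+d$, by (4.3). But its dimension equals $\dim\mathcal B+d$ at the points $(p,0)$ with $p\in\mathcal B'$, and these accumulate at $(p_0,0)$. □

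The next result indicates where singularities must be sought. Draw an arrow $w\to v$ if $w\in C_v$, and call the arrow *covered* if some response has both $v$ and $w$ among its regressors.

**Proposition 6.** *If the covered arrows form no directed cycle, then $\mathcal R(\theta)=0$ for all $\theta$.*

**Proof.** Consider a relation. If $w\to v$ is not covered, then only $g_v$ can involve both $x_v$ and $x_w$, so $\partial_w\phi_v=0$. We can therefore order $V$, with the responses last, so that each $\phi_v$ depends only on earlier variables. Suppose $v$ is the first response with $\phi_v\not\equiv0$. Choose the earlier coordinates so that $\phi_v\neq0$. For $w=v$ and then for each later $w$, choose $x_w$ with $x_w\phi_w\ge0$. Since $|m_w|<1$, all terms are non-negative at this point and $g_v$ is positive. This contradicts (4.2). □

In particular, we recover the smoothness of the binary model (1.1), which has no covered arrows.

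### 4.2. Amplifiers

An *amplifier* with input $I$ and output $O$ has eight further variables $W_1,\dots,W_4$ and $U_1,\dots,U_4$, with indices read modulo 4. Its regressors are

$$C_{U_j}=\{I\},\qquad C_{W_j}=\{W_{j-1},U_j\},\qquad C_O=\{W_1,\dots,W_4\}.$$

Let $(\epsilon_1,\dots,\epsilon_4)=(-1,1,1,1)$ and put

$$c_j=\epsilon_jw_{j-1}w_j,\qquad s=\tfrac12(c_1+c_2+c_3+c_4).$$

The product of the signs $c_j$ is $-1$. Hence exactly three of them agree, and $s\in\{-1,1\}$ is their common value. This is the observation that underlies the inequality of Clauser, Horne, Shimony and Holt [4].

Fix $0<\rho<1$. A *copy* of a random sign is its product with an independent noise sign of mean $\rho$. Starting from an unobserved uniform sign $\sigma$, we generate the variables as follows.

(a) Draw $W$ uniformly from the eight states with $s=\sigma$.

(b) Select $(\sigma,\sigma,\sigma,\sigma)$ or $(c_1,\dots,c_4)$ by a fair coin, and let $U_1,\dots,U_4$ be copies of the selected coordinates.

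(c) Let $O$ be a copy of $\sigma$.

We assume that $I$ is also a copy of $\sigma$, with noise independent of $(\sigma,W,U)$. The choice $I=O$ is allowed.

**Lemma 7.** *Let $\alpha=3\rho/4$. The regression functions of the amplifier are $m_{U_j}=\alpha\rho x_I$, $m_{W_j}=\alpha\epsilon_jw_{j-1}u_j$ and $m_O=\rho s$. Moreover,*

$$(x_O-\rho s)+\frac\rho2\sum_j(c_j-\alpha u_j)+\frac{\alpha\rho}2\sum_j(u_j-\alpha\rho x_I)=x_O-\frac98\rho^4x_I. \tag{4.4}$$

*The left-hand side is a sum of terms $(x_v-m_v)\phi_v$ in which no $\phi_v$ has a zero.*

**Proof.** By symmetry among the $c_j$, we have $\mathbb E[c_j\mid\sigma]=\sigma/2$. Hence $U_j$ is a uniform sign, and its covariance with each of $\sigma$ and $c_j$ is $\rho(\frac12+\frac14)=\alpha$. This gives $m_{U_j}$ and $\mathbb E[c_j\mid U_j]=\alpha U_j$. The map $W\mapsto-W$ preserves the joint law and fixes each $c_j$. Thus $W_{j-1}$ is independent of $(c_j,U_j)$, which gives $m_{W_j}$. The formula for $m_O$ holds because $s=\sigma$.

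The left-hand side of (4.4) simplifies to $x_O-2\alpha^2\rho^2x_I$. Finally, $c_j-\alpha u_j=\epsilon_jw_{j-1}(w_j-m_{W_j})$. □

The slope in a regression of one sign on another has modulus less than one. In contrast, the coefficient $\frac98\rho^4$ in (4.4) can reach and exceed one.

**Theorem 8.** *The repetition-free list*

$$Z\perp\!\!\!\perp U_j\mid Y,\qquad Z\perp\!\!\!\perp W_j\mid\{W_{j-1},U_j\}\quad(j=1,\dots,4),\qquad Z\perp\!\!\!\perp Y\mid\{W_1,\dots,W_4\}$$

*defines a non-smooth model for ten binary variables. The model remains non-smooth for any numbers of levels $d_v\ge2$.*

**Proof.** Take an amplifier with $I=O=Y$ and $\rho^4=8/9$. The law $p^*$ of $(W,U,Y)$ is positive, and (4.4) is a non-zero relation at $\theta(p^*)$. Apply Lemma 5 with $\mathcal B=\Delta^o_V$.

For general $d_v$, consider the finite group that permutes the levels $2,\dots,d_v$ of each variable. It acts orthogonally on tables and preserves the model. Merging these levels identifies the invariant tables linearly with binary tables, and an invariant table obeys the same conditional independence statements as its merged table. If the model is smooth at an invariant table, then it is locally the graph of an equivariant map over its tangent space. Its invariant points form the graph over the invariant subspace, which is again a manifold. Smoothness for the levels $d_v$ would therefore imply smoothness of the binary model. □

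## 5. Universality

### 5.1. Removing repetitions

An amplifier can enforce a conditional independence statement without using any of its interactions.

**Theorem 9.** *For every list $\mathcal S$ on binary variables there is a repetition-free list $\mathcal S'$ on binary variables with the following property. For each $p\in\mathbf P(\mathcal S)$ there exists $p'\in\mathbf P(\mathcal S')$ such that $(\mathbf P(\mathcal S'),p')\succeq(\mathbf P(\mathcal S),p)$.*

**Proof.** By the chain rule, we may assume that every statement has the form $a\perp\!\!\!\perp B\mid C$ with a single variable $a$. Fix one statement and put $D=\{a\}\cup B\cup C$. Let $\mathcal N\subseteq\Delta_D^o$ be the analytic manifold that the statement defines, and let $r_0=p_D$.

*Step 1: A regression system.* Take new variables $W,U,Y$ with the regressors and the law $p^*$ from Theorem 8. Add $\{a\}\cup C$ to the regressors of $Y$, and make $a$ a response with regressors $B\cup C$. This is a regression system on a set $D'$ of $|D|+9$ variables.

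For $r\in\mathcal N$, let $e_r=x_a-\mathbb E_r[X_a\mid x_C]$ and

$$p^r(x_D,w,u,y)=r(x_D)\{p^*(w,u,y)+2^{-9}\delta\,y\,e_r\},$$

where $\delta>0$ is small enough to make $p^r$ positive. This distribution has the margins $r$ and $p^*$. Its regression functions for $U_j$ and $W_j$ are those of Lemma 7, while

$$m_Y=\rho s+\delta e_r,\qquad x_a-m_a=e_r.$$

Hence (4.4), together with $\phi_a=\delta$, gives a relation at $\theta(p^r)$ in which no $\phi_v$ has a zero.

We claim that it spans $\mathcal R(\theta(p^r))$. Take any relation. Applying $\partial_Y$ to (4.2) expresses $\phi_Y(w,x_a,x_C)$ as a function of $u$, so $\phi_Y$ is a constant $\kappa$. Write

$$g_{W_j}=(c_j-\alpha u_j)(\chi_j+\chi_j'u_j),$$

where $\chi_j$ and $\chi_j'$ are functions of $w_{j-1}$. Applying $\partial_{U_j}$ gives

$$\phi_{U_j}(y)+c_j\chi_j'-\alpha\chi_j=0.$$

Only $c_j$ depends on $w_j$, so $\chi'_j=0$. Then $\phi_{U_j}=\alpha\chi_j$, and both sides are constant. The coefficient of the monomial $w_{j-1}w_j$ in (4.2) now gives $\chi_j=\kappa\rho/2$, and applying $\partial_a$ gives $\phi_a=\kappa\delta$. This proves the claim.

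*Step 2: The set on which a relation exists.* Let $\theta_0=(m_v^0)=\theta(p^{r_0})$, and let $\phi^0$ be its relation with $\phi^0_Y=1$. Put

$$\mathcal D=\{\theta\mid\mathcal R(\theta)\ne0\}.$$

Consider the affine space of families $(\phi_v,\psi_v)$ of functions on $\mathcal I_{C_v}$ for which $\phi_Y$ has average one and

$$\sum_v(x_v\phi_v-\psi_v)=0. \tag{5.1}$$

Near $(\phi^0_v,m_v^0\phi_v^0)$, the map $(\phi_v,\psi_v)\mapsto(\psi_v/\phi_v)$ is analytic and takes values in $\mathcal D$. A tangent vector in the kernel of its derivative at this point satisfies $\dot\psi_v=m_v^0\dot\phi_v$. Then $\dot\phi$ is a relation at $\theta_0$ in which $\dot\phi_Y$ has average zero, so it vanishes by Step 1. Thus the map is an immersion.

For $\theta\in\mathcal D$ close to $\theta_0$, the space $\mathcal R(\theta)$ is a line, and this line tends to $\mathcal R(\theta_0)$ as $\theta\to\theta_0$. The image of any neighborhood of $(\phi^0_v,m_v^0\phi_v^0)$ therefore contains a neighborhood of $\theta_0$ in $\mathcal D$. We conclude that $\mathcal D$ is an analytic manifold near $\theta_0$, on which $\dim\mathcal K(\theta)=d+1$.

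The variables in $B$ occur in (5.1) only in the summand for $a$. Hence neither $\phi_a$ nor $\psi_a$ depends on them, and so

$$m_a\text{ does not depend on }x_B\text{ for all }\theta\in\mathcal D\text{ near }\theta_0. \tag{5.2}$$

*Step 3: Forcing a relation.* Let $Z$ be a set of $|D'|$ new binary variables, and identify its states with $\mathcal I_{D'}$. Let $\mathcal E$ be the model (4.1) on $Z\cup D'$. Write $\Pi_r$ for the orthogonal projection onto $\mathcal K(\theta(p^r))$. By Step 1, it is analytic in $r$. Let $Q^r$ be the matrix with rows

$$q_z=2^{-|D'|}p^r+\varepsilon\,\Pi_r\big(1_{\{z\}}-2^{-|D'|}\big),\qquad z\in\mathcal I_{D'}.$$

For a small fixed $\varepsilon>0$ and $r$ near $r_0$, these rows are positive. They sum to $p^r$, so $Q^r\in\mathcal E$. They span $\mathcal K(\theta(p^r))$, because $p^r$ and the tables with sum zero together span all tables.

Every $Q\in\mathcal E$ near $Q^{r_0}$ therefore has rank at least $d+1$. By (4.3), its family $\theta$ of regression functions lies in $\mathcal D$. Locally, the analytic map $Q\mapsto(\theta,Q)$ thus identifies $\mathcal E$ with the set of pairs in which $\theta\in\mathcal D$, the rows of $Q$ lie in $\mathcal K(\theta)$, and the entries of $Q$ sum to one. This is a bundle of affine spaces over $\mathcal D$. Hence $\mathcal E$ is an analytic manifold near $Q^{r_0}$.

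By (5.2), taking the $D$-margin maps this manifold into $\mathcal N$. The map has the analytic section $r\mapsto Q^r$ and is therefore a submersion at $Q^{r_0}$. In suitable local coordinates on $\mathcal E$, it is the projection $\mathcal N\times\mathbb R^k\to\mathcal N$.

*Step 4: Substitution.* Remove the chosen statement from $\mathcal S$ to obtain $\mathcal S_0$, and add the statements defining $\mathcal E$ to obtain $\mathcal S_1$. A positive table lies in $\mathbf P(\mathcal S_1)$ if and only if its margins on $V$ and $Z\cup D'$ form a pair in

$$\{(\tilde p,Q)\in\mathbf P(\mathcal S_0)\times\mathcal E\mid\tilde p_D=Q_D\}.$$

By Step 3, this set is isomorphic near $(p,Q^{r_0})$ to $\mathbf P(\mathcal S)\times\mathbb R^k$ near $(p,0)$. Taking the two margins is a linear surjection onto the space of pairs of real tables that agree on $D$. It sends the positive table $p_1=pQ^{r_0}/r_0$ to $(p,Q^{r_0})$. Splitting off its kernel shows that $(\mathbf P(\mathcal S_1),p_1)\succeq(\mathbf P(\mathcal S),p)$.

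Replace all original statements in turn, each time with new variables. The final list does not depend on $p$ and is a union of repetition-free lists of the form (4.1). Every interaction in one of these lists meets its set $Z$, which occurs in no other. Hence the union is repetition-free. □

### 5.2. Encoding polynomial equations

Let $\mathcal Y\subseteq\mathbb R^m$ be the zero set of polynomials $f_1,\dots,f_l$ with integer coefficients. A *representation* of a graph $\Gamma=(N,E)$ is a family of non-zero vectors $u_v\in\mathbb R^3$, $v\in N$, with $u_v\cdot u_w=0$ for all edges $\{v,w\}$. Let $\operatorname{Rep}(\Gamma)$ be the set of representations.

Our graph will have distinguished vertices $1,2,3,4$ and $\xi_1,\dots,\xi_m$. Call a representation *regular* if any three of $u_1,\dots,u_4$ are linearly independent and no $u_{\xi_j}$ is proportional to $u_1$. The following lemma is a form of the classical construction of von Staudt; compare [3], Section 3.

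**Lemma 10.** *There are a graph $\Gamma$ and regular representations $u(t)$, $t\in\mathcal Y$, such that:*

(i) *$u_1(t),u_2(t),u_3(t)$ are the standard basis vectors, $u_4(t)=(1,1,1)$ and $u_{\xi_j}(t)=(t_j,0,1)$;*

(ii) *$\Gamma$ has a regular representation only if $\mathcal Y\neq\varnothing$;*

(iii) *$(\operatorname{Rep}(\Gamma),u(t))\succeq(\mathcal Y,t)$ for all $t\in\mathcal Y$.*

*For polynomials of bounded degree with bounded coefficients, $\Gamma$ can be computed in polynomial time.*

**Proof.** The graph is bipartite. We regard its two kinds of vertices as points and lines of the projective plane, so that edges express incidence. To join two points or intersect two lines means to add a new vertex adjacent to both.

Begin with the points $1,\dots,4$, the line joining $1$ and $3$, and points $\xi_j$ on this line. Place the points as in (i), for arbitrary $t\in\mathbb R^m$, and write $(x,y)$ for the projective point $(x:y:1)$. Joining a finite point with $1$ or $2$ gives the horizontal or vertical line through it. Joining $3$ with $4$ gives the diagonal, and joining $1$ with $2$ gives the line at infinity. With these lines, either coordinate $a$ of a finite point can be moved to any of the positions $(a,0)$, $(0,a)$ and $(1,a)$. The constants $0$ and $1$ are supplied by the points $3$ and $4$.

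Given numbers $a,b,c$, join $(0,0)$ with $(1,a)$, intersect with the line at infinity, and join the result with $(0,c)$. This gives the line $y=ax+c$, which meets the vertical line $x=b$ in $(b,ab+c)$. Whatever the numbers involved, each of these steps uses two distinct points or two distinct lines. The new vector is thus determined up to scale as a non-zero cross product. We obtain vectors $u_v(t)$ that are polynomial in $t$ and never vanish.

Write $f_i=f_i^+-f_i^-$, where both parts have non-negative coefficients. Construct the point $(f_i^+(t),0)$ and the line $x=f_i^-(t)$, and add an edge between them. Then $u(t)$ is a representation exactly when $t\in\mathcal Y$.

A regular representation determines a unique $A\in\mathrm{GL}_3(\mathbb R)$ that sends $(1,1,1)$ to $u_4$ and the standard basis vectors to multiples of $u_1,u_2,u_3$. By the construction above, the representation has a unique expression

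$$u_v=b_vAu_v(t)\ \text{ for points},\qquad u_v=b_vA^{-\top}u_v(t)\ \text{ for lines},$$

with $t\in\mathcal Y$ and non-zero scalars $b_v$, where $b_4=1$. Conversely, all such families are regular representations. Regularity is an open condition, and $A$, $t$ and the $b_v$ are locally given by rational functions of $u$. This proves (ii) and (iii). The size of $\Gamma$ is linear in $m$, $l$ and the number of arithmetic operations used. □

**Theorem 11.** *Let $\mathcal Y\subseteq\mathbb R^m$ be the zero set of finitely many polynomials with rational coefficients. There is a repetition-free list $\mathcal S$ on binary variables such that for every $t\in\mathcal Y$ there exist $p\in\mathbf P(\mathcal S)$ and $k\geq0$ with*

$$(\mathbf P(\mathcal S),p)\cong(\mathcal Y\times\mathbb R^k,(t,0)).$$

**Proof.** Clear denominators and take $\Gamma=(N,E)$ from Lemma 10. Consider binary variables $H=(H_1,H_2)$ and $Y_v$, $v\in N$, with the statements

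$$Y_v\perp\!\!\!\perp Y_{N\setminus\{v\}}\mid H\quad(v\in N),\qquad Y_v\perp\!\!\!\perp Y_w\quad(\{v,w\}\in E). \tag{5.3}$$

Let $\pi$ be the law of $H$. The Gram–Schmidt process applied to $1,h_1,h_2,h_1h_2$ gives an orthonormal basis $b_\pi$ of the three-dimensional space of centered functions in $L^2(\pi)$. This basis is analytic in $\pi$. Write

$$\mathbb E[Y_v\mid H]=\mu_v+u_v\cdot b_\pi(H),\qquad u_v\in\mathbb R^3.$$

The first group of statements in (5.3) defines an analytic manifold on which $\pi$, $(\mu_v)$ and $(u_v)$ are coordinates. On this manifold,

$$\operatorname{Cov}(Y_v,Y_w)=u_v\cdot u_w,\qquad v\ne w. \tag{5.4}$$

Two binary variables are independent exactly when they are uncorrelated. Take $\pi$ uniform, $\mu=0$ and $u$ a small non-zero multiple of $u(t)$. Near this distribution, the model (5.3) is the product of $\operatorname{Rep}(\Gamma)$ and an open set of values of $(\pi,\mu)$. The claim follows from Lemma 10(iii) and Theorem 9. □

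## 6. The complexity of deciding smoothness

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the real solvability of systems of polynomial equations with integer coefficients. It contains NP. It is proved in [1] that the following problem, called ETR-INV, is $\exists\mathbb R$-complete. Given equations of the forms $t_i=1$, $t_i+t_j=t_k$ and $t_it_j=1$, decide whether they have a solution with all unknowns in $[1/2,2]$.

Theorem 11 describes a model only near certain points. For a reduction, we need a model that is smooth everywhere when the equations have no solution.

**Theorem 12.** *From an instance of ETR-INV one can compute in polynomial time a repetition-free list $\mathcal S$ on binary variables such that $\mathbf P(\mathcal S)$ is non-smooth if the instance has a solution, and is an analytic manifold otherwise. In particular, deciding non-smoothness of binary conditional independence models is $\exists\mathbb R$-hard.*

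**Proof.** *Step 1: Conditions on inner products.* For each unknown $t_i$, add an unknown $t_i'$ and the equation $(2t_i-1)(2-t_i)=(t_i')^2$. The real zero set $\mathcal Y$ of the enlarged system lies in $[-2,2]^m$. It is non-empty exactly when the instance has a solution.

Take $\Gamma=(N,E)$ from Lemma 10, and add a new vertex $\bar v$ for each $v\in N$. Let $E_0$ consist of $E$ and the three pairs in $\{1,2,3\}$. Let $E_1$ consist of the pairs $\{v,\bar v\}$, the pairs $\{3,\xi_j\}$, and $\{1,4\},\{2,4\},\{3,4\}$. Consider the conditions

$$u_v\cdot u_w=0\ \text{ on }E_0,\qquad u_v\cdot u_w\ne0\ \text{ on }E_1. \tag{6.1}$$

Vectors in $\mathbb R^3$ that satisfy (6.1) give a regular representation, so they exist only if $\mathcal Y\ne\varnothing$. Conversely, let $t\in\mathcal Y$, normalize the vectors $u_v(t)$, and put $u_{\bar v}=u_v$. This gives unit vectors that satisfy (6.1) with $u_v\cdot u_w\ge1/3$ on $E_1$.

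*Step 2: The list.* We build an acyclic digraph (DAG). It has two source nodes $H_1,H_2$ and, for each vertex $v$ from Step 1, a node $Y_v$ with parents $H_1,H_2$. For each $\{v,w\}\in E_0$, add three nodes: a source $R$, a node $T$ with parents $R$ and $Y_v$, and a node $B$ with parent $Y_w$.

Call the resulting pairs $(T,Y_v)$ and $(B,Y_w)$ *marked*, and also mark $(Y_v,Y_w)$ for each $\{v,w\}\in E_1$. For each marked pair $(P,Q)$, add two new nodes $P'$ and $Q'$ whose only parents are $P$ and $Q$, respectively. Call all pairs $(R,T)$ and $(P',Q')$ *links*, and enumerate them as $(F_1,G_1),\dots,(F_n,G_n)$. These are $2n$ distinct nodes.

Next, add nodes $J_1,\dots,J_n$ and the variables of $k=84n$ amplifiers with outputs $O_1,\dots,O_k$. The first amplifier has input $J_n$, and each later one has the preceding output as its input. In the DAG, each of these additional nodes has all earlier nodes as parents.

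Let $\mathcal B$ be the model of positive distributions that factor over the DAG. It is a connected analytic manifold that contains the uniform distribution. It is defined by the statements that each node is independent of its earlier non-parents given its parents. These statements are repetition-free, because the node in question is the last element of each of its interactions.

We now define a regression system on the nodes. Its *spine* is the cyclic sequence

$$F_1,G_1,J_1,\ F_2,G_2,J_2,\ \dots,\ F_n,G_n,J_n,\ O_1,\dots,O_k.$$

Each $F_j$, $G_j$ and $J_j$ is a response whose regressor is its predecessor on the spine. A node $T$ has the corresponding node $B$ as a second regressor. The amplifiers have the regressors from Section 4.2, and there are no other responses.

Let $\mathcal S$ consist of the statements for $\mathcal B$ and the list (4.1) for one new variable $Z$. This list is repetition-free and computable in polynomial time. By Lemma 5, it remains to show that $\mathcal Y\neq\varnothing$ if and only if $\mathcal R(\theta(p))\ne0$ for some $p\in\mathcal B$.

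*Step 3: A relation yields a solution.* Consider a non-zero relation at $\theta(p)$ with $p\in\mathcal B$. Applying $\partial_v$ to (4.2) shows that

$$g_v=0\quad\text{if no other term depends on }x_v. \tag{6.2}$$

We claim that if the term of a spine variable vanishes, then so does the term of its predecessor. For $F_j$, $G_j$ and $J_j$, this is (6.2). Suppose that $g_O=0$ for the output of an amplifier. Applying $\partial_{W_j}$ gives

$$\phi_{W_j}(w_{j-1},u_j)+\partial_{W_j}g_{W_{j+1}}=0.$$

The second summand depends only on $(w_{j+1},u_{j+1})$. Hence each $\phi_{W_j}$ is a constant $a_j$, and

$$a_j=a_{j+1}\,\partial_{W_j}m_{W_{j+1}}.$$

Since $|\partial_{W_j}m_{W_{j+1}}|<1$, all $a_j$ are zero. By (6.2), the terms of the $U_j$ vanish, and then so does the term of the input. This proves the claim. It also shows that the vanishing of one spine term forces all terms to vanish. Thus no spine term is zero.

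Consider a link $(F_j,G_j)$. Applying $\partial_{G_j}$ expresses $\phi_{G_j}$ as a function of $x_{J_j}$, so $\phi_{G_j}$ is a non-zero constant. Since $g_{F_j}\ne0$, it follows from (6.2) that $m_{G_j}$ depends on $x_{F_j}$. For a link $(P',Q')$, this means $\operatorname{Cov}(P',Q')\ne0$. In the model $\mathcal B$, this covariance is a multiple of $\operatorname{Cov}(P,Q)$. Hence every marked pair is correlated.

Now take the link $(R,T)$ for $\{v,w\}\in E_0$. The coordinate $x_B$ occurs only in $g_T$, so $m_T$ does not depend on it. That is, $T\perp\!\!\!\perp B\mid R$. Let $b_r$ be the slope of $T$ on $Y_v$ given $R=r$, and let $b$ be the slope of $B$ on $Y_w$. The factorization over the DAG gives

$$0=\operatorname{Cov}(T,B\mid R=r)=b_r\,b\operatorname{Cov}(Y_v,Y_w),\qquad r=\pm1.$$

The pairs $(T,Y_v)$ and $(B,Y_w)$ are marked, so $b\ne0$ and some $b_r\neq0$. Therefore $\operatorname{Cov}(Y_v,Y_w)=0$. The vectors in (5.4) thus satisfy (6.1), and $\mathcal Y\ne\varnothing$.

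*Step 4: A solution yields a relation.* Take the unit vectors from Step 1. Let $H$ and all nodes $R$ be uniform, and put

$$\mathbb E[Y_v\mid H]=\tfrac12\,u_v\cdot(H_1,H_2,H_1H_2).$$

Give each node $T$, $B$, $P'$ and $Q'$ a conditional mean equal to one third of the sum of its parents. Give $J_j$ the conditional mean $(G_j+F_{j+1})/3$, where $F_{n+1}=F_1$. All these conditional means lie in $(-1,1)$, and all variables have mean zero. The slope of one variable on another therefore equals their covariance. Moreover, $R$, $Y_v$ and $B$ are independent for $\{v,w\}\in E_0$, so $m_T=x_R/3$.

Marked pairs have covariance at least $1/12$, and links have covariance at least $1/108$. Each variable in a link has conditional mean at most $2/3$ in modulus given all earlier nodes. Hence $|\operatorname{Cov}(G_j,F_{j+1})|\le2/3$, and $J_j$ has covariance at least $1/9$ with both $G_j$ and $F_{j+1}$. Consequently,

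$$\kappa=\prod_{j=1}^n\operatorname{Cov}(F_j,G_j)\operatorname{Cov}(G_j,J_j)\operatorname{Cov}(J_j,F_{j+1})\ge8748^{-n}>2^{-14n}.$$

Generate the amplifiers one after another. In each, let $\sigma$ be a copy of the input and follow (a)–(c) of Section 4.2 with new randomness. As the input is uniform, it is in turn a copy of $\sigma$, so Lemma 7 applies. The observed variables have a positive joint distribution $p\in\mathcal B$, under which

$$\operatorname{Cov}(O_k,F_1)=\rho^{2k}\operatorname{Cov}(J_n,F_1).$$

For each spine variable $v$ with predecessor $v^-$, we now have a function $x_v-\gamma_vx_{v^-}$ that is a sum of terms at $\theta(p)$. For an output it is given by (4.4), and otherwise it is $x_v-m_v$. The coefficients satisfy

$$\prod_v\gamma_v=\kappa\Big(\frac98\rho^6\Big)^k.$$

Since $(9/8)^6>2$ and $k=84n$, we can choose $\rho\in(0,1)$ so that this product equals one. Then there are non-zero numbers $a_v$ with $a_{v^-}=\gamma_va_v$ around the spine. The identity

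$$\sum_va_v(x_v-\gamma_vx_{v^-})=0$$

is a non-zero relation. □

## 7. Discussion

A repetition-free model is smooth at the uniform distribution, with codimension equal to the number of its interactions. Our results show that neither property need persist elsewhere. If $\mathcal Y$ in Theorem 11 is the union of a plane and a transversal line, then the model has smooth points of different local dimensions. Counting interactions can therefore give the wrong degrees of freedom even where a $\chi^2$-limit holds.

If $\mathcal Y$ is defined by homogeneous polynomials and $t=0$, then the tangent cone of the model is linearly isomorphic to $\mathcal Y\times\mathbb R^k$. The likelihood ratio statistic for testing the model against the saturated one converges to the squared distance between a standard normal vector and a linear image of the tangent cone [7]. Up to linear isomorphism and a linear factor, every real algebraic cone defined over the rationals thus appears in such a limit.

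Several questions remain. The ten variables in Theorem 8 are unlikely to be the minimum. Theorem 12 gives only a lower bound, and the exact complexity may be higher because the table has exponentially many cells. Its proof also uses that the variables are binary. We do not know whether any algorithm can decide if a list defines a smooth model for all numbers of levels. Finally, the theorem does not rule out complete criteria for lists of special form, and it would be useful to know how far the argument of Proposition 6 extends.
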